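\documentclass[fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\tfrac12}
\title{Neutrino mass invariants at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Flavor symmetries can fix certain ratios of entries of the neutrino mass matrix, whose scale dependence is known at two loops. We derive their complete three-loop renormalization group equation in the standard model (SM) and in a class of two-Higgs doublet models (2HDMs). Gauge, quark Yukawa and quartic couplings first enter at this order. In the SM they slow the running by about $7\%$ at the electroweak scale. We also show that, in the SM, the phases of the ratios are scale independent through seven loops.
\end{abstract}

\section{Introduction}

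A flavor model makes its predictions far above the energies at which neutrinos are observed, so combinations of observables that hardly run are particularly useful. The ratios $I_{fg}=(m_\nu)_{ff}(m_\nu)_{gg}/(m_\nu)_{fg}^2$ are of this kind. They do not run at one loop~\cite{CK}, and modular symmetries can determine them~\cite{MIHO}.

Chen, Perez and Ratz~\cite{CPR} obtained their two-loop renormalization group equation (RGE). It is governed by the term in the RGE of the Weinberg operator that can raise the rank of $m_\nu$. This term was found in~\cite{DIS} and confirmed by the full two-loop calculation of~\cite{ILZ}. To our knowledge, neither this term nor the running of $I_{fg}$ has been computed beyond that leading order.

Here we compute the next order. As no three-loop RGE of the Weinberg operator is available, we evaluate the required diagrams analytically. The results are \eqref{eq:SM} and \eqref{eq:2HDM}.

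\section{Weinberg operator and conventions}

We consider the SM with
\begin{equation}
\mathcal L\supset-\lambda(\phi^\dagger\phi)^2-\Big(\sum_f y_f\,\bar\ell_f\phi\,e_{\mathrm Rf}
+\tfrac14\sum_{f,g}\kappa_{gf}\,\ell^g\!\cdot\!\phi\;\ell^f\!\cdot\!\phi+\text{h.c.}\Big)
\end{equation}
in the $\overline{\rm MS}$ scheme, to first order in $\kappa\propto m_\nu$. The electroweak couplings are $g_1$ and $g_2$, and the hypercharges of $\ell,e_{\rm R},\phi$ are $-\hf,-1,\hf$. We write
\begin{equation}
t=\ln\mu,\qquad T=\operatorname{Tr}\big(Y_eY_e^\dagger+3Y_uY_u^\dagger+3Y_dY_d^\dagger\big),\qquad z=6\zeta(3).
\end{equation}

\section{Quantum corrections to the mass ratios}

\subsection{Invariants}

A diagram that renormalizes $\kappa_{fg}$ has one open fermion line. The operator divides it into two halves, each carrying a power of the diagonal matrix $Y_eY_e^\dagger$. Closed fermion lines give flavor traces. Hence, to all orders,
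\begin{equation}
\frac{\dd\kappa_{fg}}{\dd t}=\kappa_{fg}\sum_{m,n\ge0}c_{mn}\,y_f^{2m}y_g^{2n},\qquad c_{mn}=c_{nm},
\end{equation}
with flavor singlet coefficients $c_{mn}$. For the same reason $Y_e$ stays diagonal. It follows that
\begin{equation}\label{eq:all}
\frac{\dd I_{fg}}{\dd t}=I_{fg}\sum_{m,n\ge1}c_{mn}\big(y_f^{2m}-y_g^{2m}\big)\big(y_f^{2n}-y_g^{2n}\big).
\end{equation}
The factor $(y_f^2-y_g^2)^2$ found in~\cite{CPR} is thus present at every order.

The phase of $I_{fg}$ runs only if some $c_{mn}$ with $m,n\geq1$ is complex. A CP transformation conjugates all couplings, so the $c_{mn}$ are polynomials with real coefficients in the gauge couplings, $\lambda$ and flavor traces. Lepton traces are real. A quark trace is a cyclic word in $H_u=Y_uY_u^\dagger$ and $H_d=Y_dY_d^\dagger$, and complex conjugation reverses the word. A word with at most five letters is either $H_u^iH_d^j$, or $H_u^iH_d^jH_u^kH_d^l$ with $i=k$ or $j=l$. In both cases it equals its reverse up to a cyclic shift. Each letter costs one loop, and $m,n\ge1$ costs two more. Therefore
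\begin{equation}\label{eq:phase}
\frac{\dd}{\dd t}\arg I_{fg}=0\qquad\text{through seven loops.}
\end{equation}

Through three loops, \eqref{eq:all} involves only
\begin{equation}\label{eq:ab}
c_{11}=\frac{2}{(16\pi^2)^2}+\frac{b}{(16\pi^2)^3},\qquad c_{21}=c_{12}=\frac{a}{(16\pi^2)^3}.
\end{equation}
Here $a$ is a number, and $b$ is linear in $T$, $\lambda$, $g_1^2$ and $g_2^2$. We now determine both.

\subsection{Diagrams}

Wave function factors do not contribute to \eqref{eq:ab}. We need the simple poles of the one-particle irreducible vertex diagrams with Yukawa couplings on both halves. Diagrams that factorize at a vertex can be dropped, because their counterterms are products of poles (see e.g.~\cite{JMNP}).

We work in $d=4-2\ep$ Euclidean dimensions, in Feynman gauge and at zero external momenta. With momenta directed toward the operator, the propagators are $1/\slashed p$ and $1/p^2$. The gauge vertices are $\gamma^\mu$ and $(p+p')^\mu$, times the coupling and generator. Each pair of Yukawa vertices on half $f$ gives $-y_f^2$. The open line, read from $\ell_f$ to $\ell_g$, is proportional to the unit matrix, so we replace it by its normalized trace. No ambiguous trace with $\gamma_5$ occurs.

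After subtraction of subdivergences, an $n$-loop diagram contributes $-2n$ times its simple pole to $\dd\ln\kappa_{fg}/\dd t$. For a three-loop integral we call six times this pole $\rho$. A diagram then contributes $-\rho$ times its coupling and group factors.

Along each half, vertices $E$ ($\ell\to e_{\rm R}\phi$) alternate with vertices $A$ ($e_{\rm R}\phi\to\ell$), starting with $E$. A Higgs line runs from an $E$ or an external leg $x$ to an $A$ or the operator $O$.

The isospin singlets of four doublets span a plane. The three ways of pairing them into two triplets give unit vectors with mutual overlap $-\hf$. Summing over the identical Higgs legs therefore gives the following weights:
\begin{itemize}
\item $w=1$ if both external Higgs legs enter $O$ directly;
\item otherwise, $w=2$ if their isospin lines end on legs of $O$ of the same type, and $w=-1$ if they do not.
\end{itemize}
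A closed isospin loop gives a further factor of 2.

At order $y_f^2y_g^2$, we call a half $S$ if its $E$ is joined to its own $A$. We call it $U$ if it has $E\to O$ and $x\to A$. There are two further possibilities,
\begin{equation}
X:\ E_f\to A_g,\ E_g\to A_f;\qquad B:\ E_f\to A_g,\ E_g\to O,\ x\to A_f .
\end{equation}
Including mirror images, the five two-loop skeletons have the weights
\begin{equation}\label{eq:W}
(W_X,W_B,W_{SS},W_{SU},W_{UU})=(1,-2,1,-2,2).
\end{equation}
The last three are reducible, but can become irreducible when a loop is added. The integrands of the first two are
\begin{equation}\label{eq:XB}
X=-\frac{k\cdot q}{k^4(k-q)^2q^4},\qquad B=\frac{k\cdot(k-q)}{k^4(k-q)^2q^4}.
\end{equation}
Their subtracted poles are $-1/(2\ep)$ and $-1/(2\ep^2)$, which gives the 2 in \eqref{eq:ab}.

\subsection{Integrals}

We use the measure $\Gamma(2-\ep)\,\dd^dk/\pi^{d/2}$, for which $\int_{k^2>1}(k^2)^{-2-n\ep}=1/[(n+1)\ep]$. At $q^2=1$,
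\begin{equation}\label{eq:G}
\int\frac{1}{k^{2\alpha}(k-q)^{2\beta}}=
\frac{\Gamma(2-\ep)\,\Gamma(\frac d2-\alpha)\,\Gamma(\frac d2-\beta)\,\Gamma(\alpha+\beta-\frac d2)}{\Gamma(\alpha)\,\Gamma(\beta)\,\Gamma(d-\alpha-\beta)} .
\end{equation}
For $\alpha=\beta=1$ this is $G=1/\ep+1+2\ep+\dots$. We also set $\bar G=(1-\ep)G$.

Poles are extracted by infrared rearrangement~\cite{Vlad}. We select one line and restrict its squared momentum to exceed 1. Let $F$ be the remaining two-loop integral at unit momentum. Let $C$ be the sum of its one-loop counterterms, each multiplied by the reduced one-loop integral. If another line has an infrared singular factor $1/p^4$, we add $\delta(p)/\ep$ to it~\cite{Rstar}, where $\int\delta=1$, and include the new term in $C$.

The subtracted diagram is then $F/(3\ep)+C/(2\ep)$, plus products of at least two poles. Thus
\begin{equation}\label{eq:rho}
\rho=(2F+3C)\big|_{\ep^0}.
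\end{equation}
The products matter only when a double pole multiplies a factor of $d$. This happens once, in the starred entry of Table~\ref{tab}. There the two-loop counterterm $-1/(2\ep)$ multiplies $d/\ep$ and adds 6 to $\rho$.

Many integrals are \eqref{eq:XB} with a one-loop insertion $c\,(p^2)^{-\ep}$, where $c=c_0/\ep+c_1+c_2\ep+\dots$. We label the cases $p=k$, $k-q$, $q$ by 1, 2, 3. By \eqref{eq:G}, the inner integral of $X$ is $-\ep G$ at fixed $k$, and $-1+\ep$ at fixed $k-q$. That of $B$ at fixed $q$ is $\bar G$. It changes to $1/(2\ep)+2\ep$ in case 1 and to $1/(2\ep)+\ep$ in case 2. The resulting values of $\rho$ are
\begin{equation}\label{eq:ins}
\begin{aligned}
X_1(c)&=c_0-2c_1,& X_2(c)&=-c_0-2c_1,\\
B_1(c)&=c_2+c_0,& B_2(c)&=c_2-c_0,& B_3(c)&=-c_2-c_0 .
\end{aligned}
\end{equation}

The harder integrands have the form $\Phi/(D_1\cdots D_6)$, with
\begin{equation}
(D_1,\dots,D_6)=(p^2,q^2,\bar p^2,\bar q^2,k^2,r^2),\qquad \bar p=p-r,\quad \bar q=q-r,\quad k=p-q .
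\end{equation}
These lines form a tetrahedron with vertices $(125)$, $(345)$, $(136)$, $(246)$, and all scalar products are linear in the $D_i$. Let $\langle\Phi\rangle$ be the value of $F$ when line 6 is selected, and let $(\alpha,\beta,\gamma)$ stand for $\alpha/\ep^2+\beta/\ep+\gamma$. Then
\begin{equation}\label{eq:basis}
\begin{aligned}
\langle1\rangle&=z,&
\langle1/D_1\rangle=\langle D_3/D_1\rangle=\langle D_1/D_5\rangle&=(\hf,-\tfrac32,2),\\
\langle D_1\rangle&=(\hf,\tfrac32,5),&
\langle D_2/D_1\rangle=\langle D_5/D_1\rangle&=(-1,0,-1),\\
\langle D_5\rangle&=(1,2,5),&
\langle D_2D_3/D_1\rangle=\langle D_1D_4/D_5\rangle&=(-\hf,-\hf,-2),\\
\langle D_3^2/D_1\rangle&=(1,0,5),&
\langle D_4/D_1\rangle&=(-\hf,\hf,-1),\\
\langle D_1^2/D_5\rangle&=(\hf,\hf,4).
\end{aligned}
\end{equation}
The values $\langle1\rangle$ and $\langle1/D_1\rangle$ follow from the triangle rule~\cite{IBP}, and the others from applying \eqref{eq:G} twice. Every monomial we need is either scaleless or related to \eqref{eq:basis} by a symmetry of the tetrahedron. Table~\ref{tab} lists the integrands and their values.

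\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{lllll}
\toprule
\text{diagram}&\Phi&F&C&\rho\\
\midrule
312&-[p\bar pkr]/D_6D_1&-2&0&-4\\
310,\ 031&-[p\bar pkq]/D_6D_1&(\hf,0,\hf)&(-1,0,-1)&-2\\
032&-[pq\bar qk]/D_6D_5&(0,-\hf,\tfrac{z-3}2)&0&z-3\\
302&[p\bar pqr]/D_6D_1&z/2-1&0&z-2\\
002&D_3\,p\cdot k/D_6D_1&(\hf,1,\tfrac72)&(-1,-1,-2)&1\\
\text{quartic 5}&-[p\bar p\bar qr]/D_6D_1&1&0&2\\
\midrule
X:\ LL'&d\,p\cdot\bar q/D_5&(0,2,9-2z)&0&24-4z\ \ (*)\\
ee'&-4(p\cdot\bar q)(q\cdot\bar p)/D_2D_3&-4&0&-8\\
hh'&-(s\cdot\bar s)(p\cdot\bar q)/D_1D_4&-5&0&-10\\
Le'&2[pk\bar p\bar q]/D_5D_3&z-2&0&2z-4\\
Lh'&[\bar skp\bar q]/D_5D_4&z&0&2z\\
eh'&[q\bar sp\bar q]/D_4D_2&(0,1,-2)&(0,-1,-1)&-7\\
lL'&4(r\cdot\bar q)(p\cdot k)/D_6D_5&-2-z&0&-4-2z\\
le'&-2[qr\bar qp]/D_6D_2&z-2&0&2z-4\\
lh'&-[r\bar qsp]/D_6D_1&(0,-1,z-3)&(0,1,1)&2z-3\\
Ll&2[r\bar ppk]/D_6D_5&2-z&0&4-2z\\
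el&-[r\gamma_\mu\bar pp\gamma^\mu q]/D_6D_2&(0,-4,z-8)&(0,4,4)&2z-4\\
hl&[rs\bar pp]/D_6D_1&z&0&2z\\
\midrule
B:\ L'l'&(2-d)[k\bar q\bar pp]/D_6D_5&(0,1,2-z)&0&4-2z\\
e'l'&[\bar q\gamma_\mu\bar pp\gamma^\mu q]/D_6D_2&(2,1,9-z)&(-4,0,-4)&6-2z\\
h'l'&-[\bar qs\bar pp]/D_6D_1&(-\hf,-1,z-\tfrac72)&(1,0,1)&2z-4\\
Ll'&4(k\cdot\bar p)(r\cdot\bar q)/D_6D_5&2-z&0&4-2z\\
el'&-2[\bar qrq\bar p]/D_6D_2&-4&0&-8\\
ll'&[\gamma^\mu p\bar p\gamma_\mu\bar qr]/D_2D_6&(-2,1,-z)&(4,0,4)&12-2z\\
hl'&-[\bar ps\bar qr]/D_1D_6&(\hf,0,z-\hf)&(-1,0,-1)&2z-4\\
LL'&d\,r\cdot\bar q/D_5&(-2,-3,-8)&(4,2,6)&2\\
Le'&2[kr\bar q\bar p]/D_5D_3&-4&0&-8\\
Lh'&[\bar skr\bar q]/D_5D_4&-z/2&0&-z\\
eL'&(2-d)[qr\bar qk]/D_5D_2&(0,-2,z-4)&(0,2,0)&2z-8\\
ee'&-4(r\cdot\bar q)(q\cdot\bar p)/D_2D_3&0&0&0\\
eh'&[q\bar sr\bar q]/D_4D_2&-3-z/2&0&-6-z\\
lL'&d\,[pr\bar qk]/D_2D_5&(-2,-1,-7)&(4,-2,4)&-2\\
le'&(d-2)[\bar ppr\bar q]/D_2D_3&(0,-1,z-2)&0&2z-4\\
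lh'&[\bar spr\bar q]/D_2D_4&(-\hf,\hf,3)&(1,0,1)&9\\
hL'&-[r\bar qks]/D_1D_5&(-\hf,1,\tfrac72)&(1,-1,0)&7\\
he'&[r\bar qs\bar p]/D_1D_3&(-\hf,0,-\tfrac92)&(1,0,1)&-6\\
hh'&-(s\cdot\bar s)(r\cdot\bar q)/D_1D_4&z/2-4&0&z-8\\
\bottomrule
\end{array}$
\caption{Integrals evaluated with \eqref{eq:rho} and \eqref{eq:basis}. Square brackets are normalized traces of slashed vectors, with $s=p+q$ and $\bar s=\bar p+\bar q$. All $D_i$ after the slash are in the denominator, and the first of them is the selected line. Where there is no subdivergence, we have set $d=4$ in the Dirac algebra. Each $X$ entry other than the first three has a mirror image of equal value.}
\label{tab}
\end{table}

\subsection{Yukawa and quartic contributions}

At order $y_f^4y_g^2$ the halves are $E_1A_1E_2A_2$ and $E_3A_3$. The label $n_1n_2n_3$ means that $A_i$ absorbs the Higgs field emitted at $E_{n_i}$, with 0 standing for an external leg. If $E_i$ emits momentum $k_i$, and $k_0=0$, the successive fermion momenta are, up to a common sign,
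\[
k_1,\quad k_1-k_{n_1},\quad k_1+k_2-k_{n_1},\quad k_1+k_2-k_{n_1}-k_{n_2},\quad k_3-k_{n_3},\quad k_3 .
\]
We need $n_1\neq1$ and at least one line joining the halves. This leaves 17 diagrams:
\[
\begin{array}{crl@{\qquad}crl}
\toprule
&w&\rho&&w&\rho\\\midrule
231&2&X_1(G/2)=-1/2&301&-1&X_2(G)=-3\\
321&1&X_2(G/2)=-3/2&012&-1&B_1(\bar G)=2\\
312&1&-4&032&-1&z-3\\
201&-2&B_3(G/2)=-3/2&302&-1&z-2\\
021&-1&B_3(G/2)=-3/2&300&2&B_2(G)=1\\
230&-2&B_1(G/2)=3/2&030&-1&B_1\big((2\ep-1)G\big)=-1\\
320&-1&B_2(G/2)=1/2&001&-1&B_3(G)=-3\\
310&-1&-2&002&2&1\\
031&2&-2\\\bottomrule
\end{array}
\]
The three pairs of Yukawa vertices supply a minus sign, so
\begin{equation}\label{eq:a}
a=\sum w\rho=\tfrac{13}2-2z .
\end{equation}

A closed fermion loop inserts $-TG$ into a Higgs line. The two insertions in $B$ cancel, because $B_1+B_3=0$. Those in $X$ give
\begin{equation}\label{eq:bT}
b_T=-2X_1(-G)\,T=-2T .
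\end{equation}

The quartic diagrams arise by joining two of the four Higgs lines of a skeleton, with a factor $-2\lambda$. Adding the weights \eqref{eq:W} of all choices that produce the same diagram, we find
\[
\begin{array}{clrl}
\toprule
&\text{lines at the quartic vertex}&W&\rho\\\midrule
1&E_fE_g\to A_fA_g&2&2\quad(F=\ep^2G^2,\ C=0)\\
2&E_fE_g\to A_gO&-4&3\quad(F=\ep\langle D_1\rangle,\ C=0)\\
3&E_fE_g\to OO&2&2\quad(F=\langle D_2D_3/D_1\rangle,\ C=G/\ep)\\
4&E_f\,x\to A_fA_g&-4&B_3(\ep G)=-1\\
5&E_f\,x\to A_gO,\text{ with }E_g\to A_f&2&2\quad(\text{Table~\ref{tab}})\\
6&E_f\,x\to A_gO,\text{ with }E_g\to O&2&1\quad(\text{same integral as }002)\\
7&E_f\,x\to OO&-2&B_1(G)=3\\
8&xx\to A_fA_g&2&B_3(\bar G)=-2\\
9&xx\to A_fO&-2&B_1(\bar G)=2\\\bottomrule
\end{array}
\]
Mirror images are included in $W$, and all other choices are reducible. Hence
\begin{equation}\label{eq:bl}
b_\lambda=2\lambda\sum W\rho=-16\lambda .
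\end{equation}

\subsection{Gauge contributions}

On half $f$ of a skeleton, let $L$ be the external lepton, $e$ the singlet, $l$ the doublet entering $O$, and $h$ the Higgs line leaving $E_f$. Primes refer to half $g$. A gauge boson joining lines $i$ and $j$ contributes
\[
-W\rho_{ij}\,\big(g_1^2\,Y_iY_j+g_2^2\,\mathbf t_i\cdot\mathbf t_j\big),
\]
where $Y_i$ and $\mathbf t_i$ are the hypercharge and isospin of line $i$. Seagull diagrams are scaleless at this order.

\paragraph{Skeletons $X$ and $B$.}
The following exchanges are insertions, to which \eqref{eq:ins} applies:
\[
\begin{array}{lccccc}
\toprule
\text{pair}&ee&hh&eh&Le&Lh\\
c&-\bar G&2G&-(1+\ep)G&d\bar G&(1-2\ep)G\\\midrule
X,\text{ either half }(X_1)&-1&-2&3&8&3\\
B,\text{ unprimed }(B_3)&2&-6&4&-8&-1\\
B,\text{ primed }(B_1)&-2&6&-4&8&1\\\bottomrule
\end{array}
\]
The remaining insertions are
\begin{align*}
X:\quad&\rho_{ll}=\rho_{l'l'}=X_2(-\bar G)=1,\qquad\rho_{ll'}=X_2(-dG)=8,\\
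B:\quad&\rho_{ll}=B_3(-\bar G)=2,\qquad\rho_{l'l'}=B_2(-\bar G)=0,\qquad\rho_{el}=B_3(dG)=-10,\\
&\rho_{Ll}=B_3(2\ep\bar G)=0,\qquad\rho_{hl}=B_3\big((1-3\ep)G\big)=0 .
\end{align*}
All other pairs of these lines appear in Table~\ref{tab}.

A gauge boson of momentum $k$ on an external Higgs leg comes with a factor $k^\mu/k^4$. By the Ward identity, the sum over the positions of its other end collapses to one term, in which $k$ leaves and enters at the same vertex. This term factorizes and has no simple pole. Doing this for both Higgs legs counts the exchange between them twice, so that exchange must be subtracted once. In $X$ it factorizes as well. In $B$ the subtraction leaves $\rho_{xx}=B_1(\bar G)=2$.

With these values, $\sum Y_iY_j\rho_{ij}$ equals $-5$ for $X$ and $-8-z/2$ for $B$.

The isospin lines of $X$ are $(L,h,l')$ and $(L',h',l)$. The product $\mathbf t_i\cdot\mathbf t_j$ is $\frac34$ within a line and $\frac14$ between the two.

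The isospin lines of $B$ are $(L,h,l')$, $(L',h')$, $(x,l)$ and the second external Higgs leg. The product is $\frac14$ for two lines that form a triplet, either externally or at $O$. Since the total isospin vanishes, it is $-\frac54$ between the second and third lines. Therefore
\begin{equation}
\sum\mathbf t_i\cdot\mathbf t_j\,\rho_{ij}=
\begin{cases}
\frac34(-10)+\frac14(30)=0&\text{for }X,\\[2pt]
\frac34(2)+\frac14(15-2z)-\frac54(7)=-\frac72-\frac z2&\text{for }B.
\end{cases}
\end{equation}

\paragraph{Skeletons $SS$, $SU$ and $UU$.}
Here the gauge boson has to join the two halves, so the diagram is a product of two one-loop currents. For incoming momentum $k$ with $k^2=1$, the attachments give $G$ times
\[
\begin{array}{cccccc}
\toprule
&L&e&l&h&x\\\midrule
U&\gamma^\mu\slashed k&-\ep\slashed k\gamma^\mu&-(1-\ep)\gamma^\mu\slashed k&-k^\mu&(1-\ep)k^\mu\\
S&\hf\gamma^\mu\slashed k&-\frac{1-\ep}2\gamma^\mu\slashed k-\frac\ep2\slashed k\gamma^\mu&\text{reducible}&-\hf\gamma^\mu\slashed k&\text{absent}\\\bottomrule
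\end{array}
\]
The generators $Q_i$ obey $Q_L=Q_e+Q_h$ and, for $U$, $Q_l=Q_e+Q_x$. Each current thus sums to $\hf G\,(u+\ep v)(\gamma^\mu\slashed k-\slashed k\gamma^\mu)$, where
\begin{equation}
(u,v)_S=(0,Q_e),\qquad (u,v)_U=(Q_L-Q_l,\;Q_l+Q_e).
\end{equation}
Selecting the gauge boson line, we have
\[
F=-(d-1)G^2(u+\ep v)(u'+\ep v'),\qquad C=(d-1)\frac G\ep\big(2uu'+\ep uv'+\ep vu'\big),
\]
and so
\begin{equation}
\rho=2uu'-5(uv'+vu')-6vv' .
\end{equation}
For hypercharge, $u=0$, $v_S=-1$ and $v_U=-\frac32$. This gives $-6$, $-9$ and $-\frac{27}2$ for $SS$, $SU$ and $UU$. For isospin only $UU$ contributes. It has $uu'=\frac32$, $uv'=vu'=-\frac34$ and $vv'=\frac14$, which gives 9.

Multiplying the results for the five skeletons by $-W$, we obtain
\begin{equation}\label{eq:bg}
b_g=(5-16-z+6-18+27)\,g_1^2-(7+z+18)\,g_2^2=(4-z)\,g_1^2-(25+z)\,g_2^2 .
\end{equation}

\subsection{Renormalization group equations}

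We insert \eqref{eq:a} and $b=b_T+b_\lambda+b_g$ into \eqref{eq:all}. Through three loops,
\begin{equation}\label{eq:RGE}
\frac{\dd I_{fg}}{\dd t}=\frac{(y_f^2-y_g^2)^2}{(16\pi^2)^2}\Big(2+\frac{K_{fg}}{16\pi^2}\Big)I_{fg},
\end{equation}
with $K_{fg}=2a(y_f^2+y_g^2)+b$. In the SM,
\begin{equation}\label{eq:SM}
\boxed{K_{fg}=\big(13-24\zeta(3)\big)(y_f^2+y_g^2)-2T-16\lambda+\big(4-6\zeta(3)\big)g_1^2-\big(25+6\zeta(3)\big)g_2^2\;.}
\end{equation}
For $\lambda\geq0$ every term reduces the running.

At the top mass, $g_1\approx0.358$, $g_2\approx0.648$, $y_t\approx0.937$ and $\lambda\approx0.126$~\cite{Butt}. The last four terms of \eqref{eq:SM} are then $-5.3$, $-2.0$, $-0.4$ and $-13.5$. The two-loop coefficient 2 becomes $1.87$, mainly because of the $\mathrm{SU}(2)$ interaction.

The same coefficient controls the radiative generation of the smallest neutrino mass~\cite{DIS,ILZ}. Neglect $y_e$ and $y_\mu$, and let $\Delta$ be the integral from $\Lambda$ to $\mu$ of the rate in \eqref{eq:RGE} for $I_{e\tau}$. The evolution then rescales the rows and columns of $\kappa$, and multiplies $\kappa_{\tau\tau}$ by a further factor $\mathrm e^{\Delta}$. If $\det\kappa(\Lambda)=0$, it follows that at the scale $\mu$
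\begin{equation}
\det\kappa=(1-\mathrm e^{-\Delta})\,\kappa_{\tau\tau}\,(\kappa_{ee}\kappa_{\mu\mu}-\kappa_{e\mu}^2).
\end{equation}

Next consider 2HDMs in which the charged leptons couple only to $\phi_1$, and a softly broken $\mathrm U(1)$ distinguishes the doublets. The quartic potential is
\[
\lambda_1|\phi_1|^4+\lambda_2|\phi_2|^4+\lambda_3|\phi_1|^2|\phi_2|^2+\lambda_4|\phi_1^\dagger\phi_2|^2 ,
\]
and the operators $(\ell\cdot\phi_1)^2$ and $(\ell\cdot\phi_2)^2$ do not mix. Let $T_1$ be the part of $T$ due to the fermions that couple to $\phi_1$. The first operator has the same diagrams as in the SM, so \eqref{eq:SM} holds with $T\to T_1$ and $\lambda\to\lambda_1$.

For the second operator, $E$ and $A$ cannot be joined directly to $O$ or $x$. What survives are the Yukawa diagrams 231, 321 and 312, the skeletons $X$ and $SS$, and the quartic diagrams 1 and 5. In diagram 5, the isospin routings of $X$ and $B$ come with $\lambda_3$ and $\lambda_4$ respectively, so that $2\lambda W\to4\lambda_3-2\lambda_4$. Thus \eqref{eq:RGE} holds with
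\begin{equation}\label{eq:2HDM}
K_{fg}=-13(y_f^2+y_g^2)-2T_1+8\lambda_1+8\lambda_3-4\lambda_4+11g_1^2 .
\end{equation}
The invariants of the two operators run identically at two loops and differently at three.

\subsection{Checks}

At two loops, our rules give the single-flavor vertex terms $5y_f^4+(2T-4g_1^2)y_f^2$. Adding the lepton anomalous dimension $-\frac14y_f^4+(\frac7{16}g_1^2+\frac{33}{16}g_2^2-\frac34T)y_f^2$~\cite{MV} reproduces the corresponding terms of~\cite{ILZ}.

The higher poles at three loops are fixed by lower orders. For the sums behind \eqref{eq:a}, \eqref{eq:bT} and \eqref{eq:bl}, six times the triple and double poles are $(\frac92,0)$, $(6,-8)$ and $(-12,-12)$. These are the values required for a finite RGE. The double poles of the gauge corrections to $X$ and $B$ pass the same test for arbitrary conserved charges.

Finally, diagrams in which an external Higgs leg enters $O$ directly also renormalize a Yukawa vertex, which tests some of the simple poles. In particular, our values for 312, 032, 302 and the quartic diagrams 1 and 2 appear among the coefficients of the general gaugeless three-loop Yukawa RGE, eq.~(6.2) of~\cite{Steu}.

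\subsection{Limitations}

We have not computed the three-loop terms of $c_{m0}$. They cancel in $I_{fg}$, but would be needed for the full RGE of $\kappa$. Our equations describe running parameters, and a prediction of matching accuracy also requires two-loop threshold corrections, which depend on the model at the high scale.

If a 2HDM contains the coupling $(\phi_1^\dagger\phi_2)^2$, the two operators mix already at one loop~\cite{Ant}, and \eqref{eq:all} need not hold. Flavor-dependent gauge interactions~\cite{IT} are not covered either.

\section{Summary}

We have extended the RGE of the neutrino mass ratios $I_{fg}$ from two to three loops, including all SM couplings, and have done the same for 2HDMs with a softly broken $\mathrm U(1)$. This also gives the first correction to the term that raises the rank of the neutrino mass matrix. In the SM, the new terms reduce the running by about $7\%$ at the electroweak scale, and the suppression by $(y_f^2-y_g^2)^2$ holds to all orders. Three of the six real quantities in the $I_{fg}$, their phases, cannot run before eight loops.

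\end{document}
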